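\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[The Orlicz-Brunn-Minkowski inequality]{The Orlicz-Brunn-Minkowski inequality for compact sets: a short proof with equality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the Orlicz-Brunn-Minkowski inequality of Gardner, Hug, and Weil for compact sets, together with its equality condition. The original proof depends on the characterization of equality in the classical Brunn-Minkowski inequality for compact sets. Here no such characterization is needed, even for convex bodies. The classical inequality alone, applied to the parts of the sets cut off by hyperplanes, shows that extremal sets, once scaled to unit volume, meet every half-space in the same volume. The argument covers any number of summands and both known definitions of the Orlicz sum of compact sets.
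\end{abstract}

\maketitle

\section{Introduction}

The Brunn-Minkowski inequality bounds the volume of a vector sum from below in terms of the volumes of the summands; see the survey \cite{Gar02} and the book \cite{Sch14}. Firey \cite{Fir62} found an analog for $L_p$ sums of convex bodies, which Lutwak, Yang, and Zhang \cite{LYZ12} extended to compact sets. Following the first papers \cite{LYZ10a}, \cite{LYZ10b} on the Orlicz-Brunn-Minkowski theory, Gardner, Hug, and Weil \cite{GHW} introduced an addition $+_\varphi$ governed by a convex function $\varphi$. For compact convex sets containing the origin, it is determined by
\begin{equation}\label{implicit}
\varphi\left(\frac{h_K(x)}{h_{K+_\varphi L}(x)},\frac{h_L(x)}{h_{K+_\varphi L}(x)}\right)=1,
\end{equation}
whenever $h_K(x)+h_L(x)>0$. (The notation is explained in Sections~\ref{prelim} and~\ref{addition}.) They extended $+_\varphi$ to arbitrary sets and proved \cite[Corollaries~7.4 and~7.5]{GHW} that
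\begin{equation}\label{introOBM}
1\ge\varphi\left(\left(\frac{V(K)}{V(K+_\varphi L)}\right)^{1/n},\left(\frac{V(L)}{V(K+_\varphi L)}\right)^{1/n}\right),
\end{equation}
for compact sets $K$ and $L$ in $\R^n$ of positive volume. They also showed that for strictly convex $\varphi$, the extremal pairs are precisely the convex sets that contain the origin and are dilatates of each other. This is the theorem proved here, as Theorem~\ref{main}.

The inequality is the easy part. The Orlicz sum is a union of Minkowski combinations, and one applies the classical inequality to the best of them. We keep this argument, which is that of \cite{GHW} and, in the $L_p$ case, of \cite{LYZ12}.

The difficulty is the equality condition, which must produce convexity for sets assumed only to be compact. In \cite{GHW}, convexity and homothety are imported from the equality condition for the classical inequality for compact sets \cite{HO56}, \cite{HM53}. That theorem is considerably harder than the inequality. It involves a reduction to convex sets as well as the equality condition for convex bodies, which is itself not obvious; see Klain \cite{Kla11}. A further argument \cite[Lemma~7.3]{GHW} is then needed to locate the origin and exclude translations. The other proofs known to us concern only convex sets and special forms of $\varphi$. One uses surface area measures and Minkowski's first inequality \cite[Section~9]{GHW}, and another, found independently by Xi, Jin, and Leng \cite{XJL14}, uses Steiner symmetrization. Zou and Xiong \cite{ZX18} give a general principle for transferring inequalities for convex bodies to the $L_p$ setting.

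Our observation is that the hard classical theorem can be avoided. In the case of equality, the Orlicz sum contains not only an optimal Minkowski combination but also nearby ones that are optimal to first order. Cut the summands, scaled to unit volume, by parallel hyperplanes into parts of equal volume. If the hyperplanes were at different heights, a nearby combination would carry too much volume across the corresponding hyperplane for the sum. Lemma~\ref{caps} makes this precise and shows that the scaled summands agree up to null sets. Convexity and the position of the origin then both follow by iterating a contraction.

Cutting sets in equal proportions is a classical device, used for example in \cite{HO56}. The uniqueness of a normal vector, applied below to the heights of the cuts, is applied to support functions in \cite[Lemma~7.3]{GHW}. What appears to be new is their combination in Lemma~\ref{caps}. The only facts we quote are the bipolar theorem, the Stone-Weierstrass theorem, and the almost everywhere differentiability of monotone functions.

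\section{Definitions and preliminaries}\label{prelim}

We write $o$ for the origin, $e_j$ for the standard basis vectors, $x\cdot y$ for the inner product, and $V$ for Lebesgue measure in $\R^n$. A \emph{dilatate} of a set $K$ is a set $rK$ with $r>0$. The compact convex sets in $\R^n$ containing $o$ form the class $\K^n_o$. A nonempty compact set $K$ has \emph{support function} $h_K(x)=\max\{x\cdot y:y\in K\}$ and \emph{polar set} $K^\circ=\{x:h_K(x)\le1\}$.

Throughout, $m\ge2$ and sums over $j$ run from $1$ to $m$. For $\alpha\in[0,\infty)^m$, put $|\alpha|=\sum_j\alpha_j$. As in \cite{GHW}, $\Phi_m$ consists of the convex functions $\varphi:[0,\infty)^m\to[0,\infty)$, nondecreasing in each variable, with $\varphi(o)=0$ and $\varphi(e_1)=\cdots=\varphi(e_m)=1$.

Two textbook results will be used. We recall their proofs to show that nothing deeper is involved. The first is the Brunn-Minkowski inequality, with the proof of Hadwiger and Ohmann \cite{HO56}.

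\begin{prp}\label{BM}
If $X_1,\dots,X_m\subset\R^n$ are nonempty and compact and $a\in[0,\infty)^m$, then
$$V\Big(\sum_ja_jX_j\Big)^{1/n}\ge\sum_ja_jV(X_j)^{1/n}.$$
\end{prp}

\begin{proof}
It suffices to treat a sum $X+Y$. For coordinate boxes with edge lengths $x_i,y_i>0$, the arithmetic-geometric mean inequality gives the required estimate
$$\prod_{i=1}^n\left(\frac{x_i}{x_i+y_i}\right)^{1/n}+\prod_{i=1}^n\left(\frac{y_i}{x_i+y_i}\right)^{1/n}\le1.$$
For finite unions of nonoverlapping boxes, use induction on the total number of boxes. If $X$, say, has at least two, separate two of them by a hyperplane orthogonal to an axis. This divides the volume of $X$ in some ratio $\theta:(1-\theta)$. Divide $Y$ in the same ratio by a parallel hyperplane. Each pair of corresponding parts has fewer boxes, and the sums of the two pairs lie in $X+Y$ on opposite sides of a hyperplane. Hence $V(X+Y)\ge(\theta+(1-\theta))(V(X)^{1/n}+V(Y)^{1/n})^n$. In general, approximate $X$ and $Y$ by the unions of the closed dyadic cubes of side $2^{-k}$ that meet them. The sums of these unions decrease to $X+Y$.
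\end{proof}

The second is a case of the Cram\'er-Wold theorem \cite{CW36}.

\begin{prp}\label{CW}
If $A,B\subset\R^n$ are compact and $V(A\cap H)=V(B\cap H)$ for all closed half-spaces $H$, then $A$ and $B$ agree up to a null set.
\end{prp}

\begin{proof}
The hypothesis gives $\int_Ae^{x\cdot u}\,dx=\int_Be^{x\cdot u}\,dx$ for all $u\in\R^n$. By the Stone-Weierstrass theorem, these exponentials span a dense subspace of $C(A\cup B)$.
\end{proof}

\section{Orlicz addition of compact sets}\label{addition}

Let $\varphi\in\Phi_m$. The function $\varphi(|x_1|,\dots,|x_m|)$ is convex on $\R^m$, and hence continuous. The set $J$ on which it is at most $1$ is a convex body in $[-1,1]^m$, symmetric in each coordinate hyperplane. Let $N$ be the norm with unit ball $J$. By the bipolar theorem, $N=h_{J^\circ}$. If $x\in[0,\infty)^m\setminus\{o\}$, then $s\mapsto\varphi(sx)$ is convex, unbounded, and zero at $0$, so it is strictly increasing where it is positive. Therefore, for $\lambda>0$,
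\begin{equation}\label{gauge}
\varphi(x/\lambda)\le1\iff\lambda\ge N(x),\qquad\varphi(x/\lambda)=1\iff\lambda=N(x).
\end{equation}

Let $M_0=J^\circ\cap[0,\infty)^m$. Fix any compact set $M\subset M_0$ such that each point of $M_0$ is dominated coordinatewise by a point of $M$. By the symmetry of $J^\circ$,
\begin{equation}\label{dual}
N(x)=\max_{a\in M}a\cdot x,\qquad x\in[0,\infty)^m.
\end{equation}
The \emph{Orlicz sum} of nonempty compact sets $K_1,\dots,K_m\subset\R^n$ is the compact set
\begin{equation}\label{sum}
+_\varphi(K_1,\dots,K_m)=\bigcup_{a\in M}\ \sum_ja_jK_j,
\end{equation}
written $K_1+_\varphi K_2$ when $m=2$.

This includes both definitions in \cite[Section~6]{GHW}. The first takes $M=M_0$. The second, for $m=2$, takes $M=\{(1,1)\}$ if $M_0=[0,1]^2$. Otherwise $M_0$ is presented as $\{a:\psi_1(a_1)+\psi_2(a_2)\le1\}$, with $\psi_1,\psi_2$ convex and nondecreasing, and $M$ is the arc $\{(b_1(1-s),b_2(s)):0\le s\le1\}$, where $b_j(s)$ is the largest solution of $\psi_j(b)=s$. A point $a\in M_0$ is dominated by the point of this arc with $s=\psi_2(a_2)$.

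If all $K_j\in\K^n_o$, then $\sum_ja_jK_j$ increases with each $a_j$, so \eqref{sum} is unchanged when $M$ is replaced by the convex set $M_0$. The sum is therefore convex, and by \eqref{dual} its support function is $N(h_{K_1},\dots,h_{K_m})$. In view of \eqref{gauge}, this recovers \eqref{implicit}.

Strict convexity will enter only through the following lemma.

\begin{lem}\label{normal}
Let $\varphi\in\Phi_m$ be strictly convex and let $a\in M$. If $v,w\in[0,\infty)^m\setminus\{o\}$ satisfy $a\cdot v=N(v)$ and $a\cdot w=N(w)$, then $w$ is a multiple of $v$.
\end{lem}

\begin{proof}
We may assume that $N(v)=N(w)=1$, so that $\varphi(v)=\varphi(w)=1$. If $v\ne w$, their midpoint $z$ has $\varphi(z)<1$. Then $N(z)<1=a\cdot z$, contrary to \eqref{dual}.
\end{proof}

\section{The Orlicz-Brunn-Minkowski inequality}\label{inequality}

The next lemma takes the place of the classical equality condition.

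\begin{lem}\label{caps}
Let $T\subset[0,\infty)^m$ satisfy $|\alpha|\le1$ for all $\alpha\in T$. Let $t\in T$ be such that $|t|=1$ and, for $y\in[0,\infty)^m$,
\begin{equation}\label{unique}
\alpha\cdot y\le t\cdot y\ \text{ for all }\alpha\in T\quad\Longrightarrow\quad y_1=\cdots=y_m.
\end{equation}
If $A_1,\dots,A_m,S\subset\R^n$ are compact sets of volume $1$ and $\sum_j\alpha_jA_j\subset S$ for all $\alpha\in T$, then $A_1,\dots,A_m$ agree up to null sets.
\end{lem}

\begin{proof}
Fix a unit vector $u\in\R^n$. For $0<\theta<1$, choose $q_j(\theta)\in\R$ so that
$$V\big(A_j\cap\{x:x\cdot u\ge q_j(\theta)\}\big)=\theta.$$
Put $q=(q_1,\dots,q_m)$ and $c=t\cdot q$. The functions $q_j$ and $c$ are bounded and decreasing.

Let $\alpha\in T\setminus\{o\}$ and $0<\eta<|\alpha|^n\theta$. By Proposition~\ref{BM}, the subsets
$$\sum_j\alpha_j\big(A_j\cap\{x:x\cdot u\ge q_j(\theta)\}\big)\quad\text{and}\quad\sum_jt_j\big(A_j\cap\{x:x\cdot u\le q_j(\eta)\}\big)$$
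of $S$ have volumes at least $|\alpha|^n\theta$ and $1-\eta$, respectively. These add up to more than $V(S)$, so the two sets have a common point $x$. Thus
\begin{equation}\label{overlap}
\alpha\cdot q(\theta)\le x\cdot u\le c(\eta).
\end{equation}

Now let $\theta$ be a point at which $c$ is differentiable. Since $c$ is bounded, every sufficiently large $C>0$ satisfies
$$c(\eta)\le c(\theta)+C(1-\eta/\theta),\qquad0<\eta<\theta.$$
Choose such a $C$ for which the numbers $y_j=q_j(\theta)+nC$ are all positive. Letting $\eta$ increase to $|\alpha|^n\theta$ in \eqref{overlap}, we obtain
$$\alpha\cdot q(\theta)\le c(\theta)+C(1-|\alpha|^n)\le t\cdot q(\theta)+nC(1-|\alpha|).$$
As $|t|=1$, this says that $\alpha\cdot y\le t\cdot y$, which also holds if $\alpha=o$. By \eqref{unique}, $q_1(\theta)=\cdots=q_m(\theta)$. Since $c$ is monotone, this is true for almost all $\theta$.

Let $H=\{x:x\cdot u\ge s\}$. If $V(A_i\cap H)<V(A_j\cap H)$, then each $\theta$ strictly between these volumes has $q_i(\theta)<s<q_j(\theta)$, which is impossible. Since $u$ and $s$ are arbitrary, Proposition~\ref{CW} completes the proof.
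\end{proof}

\begin{thm}\label{main}
Let $\varphi\in\Phi_m$ and let $K_1,\dots,K_m\subset\R^n$ be nonempty compact sets with Orlicz sum $Q=+_\varphi(K_1,\dots,K_m)$. Then
\begin{equation}\label{OBM1}
V(Q)^{1/n}\ge N\big(V(K_1)^{1/n},\dots,V(K_m)^{1/n}\big).
\end{equation}
If each $K_j$ has positive volume, then
\begin{equation}\label{OBM2}
1\ge\varphi\left(\left(\frac{V(K_1)}{V(Q)}\right)^{1/n},\dots,\left(\frac{V(K_m)}{V(Q)}\right)^{1/n}\right).
\end{equation}
If in addition $\varphi$ is strictly convex, equality holds in either inequality if and only if $K_1,\dots,K_m$ belong to $\K^n_o$ and are dilatates of each other.
\end{thm}

\begin{proof}
Let $v_j=V(K_j)^{1/n}$. Proposition~\ref{BM} gives $V(Q)^{1/n}\ge a\cdot v$ for each $a\in M$, and \eqref{OBM1} follows from \eqref{dual}. Assume from now on that all $v_j>0$. By \eqref{gauge}, \eqref{OBM2} is equivalent to \eqref{OBM1} and has the same cases of equality. If $K_j=v_jD$ for some $D\in\K^n_o$, then $Q=\bigcup_{a\in M}(a\cdot v)D=N(v)D$, and equality holds.

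Conversely, suppose that equality holds and $\varphi$ is strictly convex. Put
$$A_j=\frac{K_j}{v_j},\qquad S=\frac{Q}{N(v)},\qquad T=\left\{\frac{(a_1v_1,\dots,a_mv_m)}{N(v)}:a\in M\right\}.$$
Then $A_1,\dots,A_m,S$ have volume $1$, $\sum_j\alpha_jA_j\subset S$ for all $\alpha\in T$, and $\max_{\alpha\in T}|\alpha|=1$. Every $t\in T$ with $|t|=1$ satisfies \eqref{unique}, by \eqref{dual} and Lemma~\ref{normal} with $w=(v_1y_1,\dots,v_my_m)$. Fix such a $t$. Each $t_j$ is positive, for otherwise $y=\sum_{i\ne j}e_i$ would violate \eqref{unique}. Hence $0<t_j<1$.

By Lemma~\ref{caps}, the measures $V(A_j\cap\cdot)$ coincide. Let $D$ be their common support. Then $D$ is compact, $D\subset A_j$ for each $j$, $V(D)=1$, and every nonempty relatively open subset of $D$ has positive volume. Also $D\subset\sum_jt_jD\subset S$, so $V(S\setminus D)=0$.

We claim that \emph{if $0<\sigma<1$, $z\in\R^n$, and $f(x)=\sigma x+(1-\sigma)z$ maps $D$ into $S$, then $f(D)\subset D$ and $z\in D$.} Indeed, $D\setminus f^{-1}(D)$ is relatively open in $D$, and it is null because $f$ maps it into $S\setminus D$. It is therefore empty. The iterates under $f$ of a point of $D$ thus stay in $D$, and they converge to $z$. This proves the claim.

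The claim applies with any $z\in A_j$ and $\sigma=1-t_j$, since $f(x)=t_jz+\sum_{i\ne j}t_ix\in S$ for $x\in D$. It shows that $A_j=D$ for each $j$, and that $(1-t_1)x+t_1z\in D$ for all $x,z\in D$. Consequently no open segment with endpoints in $D$ is disjoint from $D$, and as $D$ is closed, it is convex.

Finally, choose $\beta\in T$ with the largest first coordinate. Then $\beta_1>0$, and $|\beta|<1$, for otherwise $\beta$ would satisfy \eqref{unique}, which fails for $y=e_1$. Since $|\beta|D\subset\sum_j\beta_jA_j\subset S$, the claim with $z=o$ and $\sigma=|\beta|$ gives $o\in D$. Thus $K_j=v_jD$ with $D\in\K^n_o$.
\end{proof}

When $m=2$, \eqref{OBM1} and \eqref{OBM2}, with their equality condition, are \cite[Corollaries~7.4 and~7.5]{GHW}. The $L_p$ sum of compact sets in \cite{LYZ12} is \eqref{sum} with $\varphi(x_1,x_2)=x_1^p+x_2^p$ and $M=\{((1-s)^{1/p'},s^{1/p'}):0\le s\le1\}$, where $1/p+1/p'=1$. Here $N$ is the $l_p$ norm, so the following result is a special case.

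\begin{cor}[Lutwak, Yang, and Zhang \cite{LYZ12}]
If $1<p<\infty$ and $K,L\subset\R^n$ are nonempty compact sets, then
$$V(K+_pL)^{p/n}\ge V(K)^{p/n}+V(L)^{p/n}.$$
When both sets have positive volume, equality holds precisely when they belong to $\K^n_o$ and are dilatates of each other.
\end{cor}

The hypothesis of strict convexity cannot simply be dropped. For $\varphi(x_1,x_2)=x_1+x_2$ and $M=\{(1,1)\}$, any two translates of a convex body give equality. In that case $T$ is a single point and \eqref{unique} fails. The proof above therefore does not recover the classical equality condition: its brevity comes from the freedom to vary the coefficients, which Orlicz addition has and Minkowski addition lacks.

\begin{thebibliography}{99}

\bibitem{CW36} H.~Cram\'er and H.~Wold, Some theorems on distribution functions, \emph{J. London Math. Soc.} \textbf{11} (1936), 290--294.

\bibitem{Fir62} W.~J.~Firey, $p$-means of convex bodies, \emph{Math. Scand.} \textbf{10} (1962), 17--24.

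\bibitem{Gar02} R.~J.~Gardner, The Brunn-Minkowski inequality, \emph{Bull. Amer. Math. Soc.} \textbf{39} (2002), 355--405.

\bibitem{GHW} R.~J.~Gardner, D.~Hug, and W.~Weil, The Orlicz-Brunn-Minkowski theory: A general framework, additions, and inequalities, \emph{J. Differential Geom.} \textbf{97} (2014), 427--476. Numbering follows arXiv:1301.5267 (January 2013).

\bibitem{HO56} H.~Hadwiger and D.~Ohmann, Brunn-Minkowskischer Satz und Isoperimetrie, \emph{Math. Z.} \textbf{66} (1956), 1--8.

\bibitem{HM53} R.~Henstock and A.~M.~Macbeath, On the measure of sum-sets. I. The theorems of Brunn, Minkowski, and Lusternik, \emph{Proc. London Math. Soc.} (3) \textbf{3} (1953), 182--194.

\bibitem{Kla11} D.~A.~Klain, On the equality conditions of the Brunn-Minkowski theorem, \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 3719--3726.

\bibitem{LYZ10a} E.~Lutwak, D.~Yang, and G.~Zhang, Orlicz projection bodies, \emph{Adv. Math.} \textbf{223} (2010), 220--242.

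\bibitem{LYZ10b} E.~Lutwak, D.~Yang, and G.~Zhang, Orlicz centroid bodies, \emph{J. Differential Geom.} \textbf{84} (2010), 365--387.

\bibitem{LYZ12} E.~Lutwak, D.~Yang, and G.~Zhang, The Brunn-Minkowski-Firey inequality for nonconvex sets, \emph{Adv. in Appl. Math.} \textbf{48} (2012), 407--413.

\bibitem{Sch14} R.~Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{XJL14} D.~Xi, H.~Jin, and G.~Leng, The Orlicz Brunn-Minkowski inequality, \emph{Adv. Math.} \textbf{260} (2014), 350--374.

\bibitem{ZX18} D.~Zou and G.~Xiong, A unified treatment for $L_p$ Brunn-Minkowski type inequalities, arXiv:1607.07141.

\end{thebibliography}

\end{document}
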